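\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HDim}{\dim_{\mathcal{H}}}
\newcommand{\Dim}{\dim_{\mathcal{P}}}
\newcommand{\BDim}{\overline{\dim}_{B}}

\title[The Packing Spectrum on a Self-affine Sponge]
{A Short Proof of the Variational Principle for the Packing Spectrum
on a Self-affine Sponge}
\author{Claude}
\date{Autonomous unpublished manuscript}

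\begin{document}

\begin{abstract}
We give a short proof of Reeve's variational principle for the packing
dimension of the level sets of Birkhoff averages on a self-affine
Sierpi\'nski sponge. The lower bound comes from Chebyshev's inequality for
independent blocks of digits, and the upper bound from the subadditivity and
concavity of entropy. Reeve derives the principle from a more general formula,
for the points whose empirical measures accumulate on a given closed convex
set. We show by example that this general formula is false as stated. Our
proof gives the correct value for every non-empty closed convex set.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Suppose that $f$ is an expanding map with repeller $\Lambda$, and write
$\M(\Lambda,f)$ for the invariant Borel probability measures on $\Lambda$,
with the weak $*$ topology. A continuous potential $\varphi:\Lambda\to\R^N$
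determines the level sets
\[
E_\varphi(\alpha):=\Big\{x\in\Lambda:\lim_{n\to\infty}\frac1n
\sum_{i=0}^{n-1}\varphi(f^ix)=\alpha\Big\},
\]
which are empty unless $\alpha$ belongs to
$A(\varphi):=\{\int\varphi\,d\mu:\mu\in\M(\Lambda,f)\}$. Their Hausdorff
dimension $\HDim$ and packing dimension $\Dim$, as functions of $\alpha$, are
the Hausdorff and packing spectra of $\varphi$.

On a mixing conformal repeller the two spectra agree, and each value is a
supremum over a single invariant measure \cite{FFW}, \cite{FLW}. Without
conformality one geometric scale corresponds to several time scales, and the
spectra can differ. The basic examples are the carpets of Bedford \cite{Be}
and McMullen \cite{McM} and their higher dimensional analogues, studied by
Kenyon and Peres \cite{KP}.

\begin{defn}[Self-affine Sierpi\'nski sponges]
Fix integers $a_1>\dots>a_d\ge2$ and a non-empty set
$\D\subseteq\prod_{j=1}^d\{0,\dots,a_j-1\}$. The associated sponge is
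\[
\Lambda:=\Big\{\Big(\sum_{i\ge0}\omega_{i,j}\,a_j^{-i-1}\Big)_{j=1}^d:
(\omega_{i,1},\dots,\omega_{i,d})\in\D\text{ for all }i\Big\}
\subseteq\T^d:=\R^d/\mathbb{Z}^d,
\]
and the dynamics is given by $f(x_1,\dots,x_d):=(a_1x_1,\dots,a_dx_d)$.
\end{defn}

From now on $\Lambda$ is such a sponge. For $k=1,\dots,d$ let
$\pi_k(x):=(x_k,\dots,x_d)$, let $f_k$ be the map with
$f_k\circ\pi_k=\pi_k\circ f$, and put
\[
h^k(\mu):=h_{\mu\circ\pi_k^{-1}}(f_k),\qquad
\lambda_k:=\frac{\log a_d}{\log a_k},\qquad
w_k:=\lambda_k-\lambda_{k-1},
\]
where $h$ is Kolmogorov--Sinai entropy and $\lambda_0:=0$. The weights $w_k$
are positive and sum to one. After work of Nielsen \cite{Ni} on digit
frequencies and of Barral and Mensi \cite{BM} on H\"older potentials, the
Hausdorff spectrum was found in \cite{BF}. We quote it only for comparison.

\begin{theorem}[Barral, Feng]
For continuous $\varphi:\Lambda\to\R^N$ and $\alpha\in A(\varphi)$,
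\[
\HDim E_\varphi(\alpha)=\frac1{\log a_d}\sup\Big\{\sum_{k=1}^dw_kh^k(\mu):
\mu\in\M(\Lambda,f),\ \int\varphi\,d\mu=\alpha\Big\}.
\]
\end{theorem}

Reeve \cite[Theorem 5]{Re} discovered that for the packing spectrum the $d$
entropies are maximised separately. (All our references to \cite{Re} are to
the arXiv version.) Let $H^k(f,\varphi,\alpha)$ be the supremum of $h^k(\mu)$
over those $\mu\in\M(\Lambda,f)$ with $\int\varphi\,d\mu=\alpha$.

\begin{theorem}[Reeve]\label{level}
For continuous $\varphi:\Lambda\to\R^N$ and $\alpha\in A(\varphi)$,
\[
\Dim E_\varphi(\alpha)=\frac{H^1(f,\varphi,\alpha)}{\log a_1}
+\sum_{k=2}^d\Big(\frac1{\log a_k}-\frac1{\log a_{k-1}}\Big)
H^k(f,\varphi,\alpha).
\]
\end{theorem}

Our purpose is to give a short proof of Theorem \ref{level}. As in \cite{Re},
it is a special case of a statement about empirical measures. Let $\V(x)$ be
the set of accumulation points of $\frac1n\sum_{i<n}\delta_{f^ix}$, and for
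$A\subseteq\M(\Lambda,f)$ put
\[
X(A):=\{x\in\Lambda:\V(x)=A\},\qquad Y(A):=\{x\in\Lambda:\V(x)\subseteq A\}.
\]
It is asserted in \cite[Theorem 6]{Re} that, whenever $A$ is non-empty, closed
and convex, both sets have packing dimension
\[
R(A):=\frac1{\log a_d}\sum_{k=1}^dw_k\sup_{\mu\in A}h^k(\mu).
\]
\emph{This assertion is false in general}; see Example \ref{counter}. We prove
a corrected formula under the same hypotheses.

\begin{defn}\label{admissible}
A tuple $(\mu_1,\dots,\mu_d)$ of invariant probability measures is
$A$-admissible if
\[
\bar\mu_k:=\frac1{\lambda_k}\sum_{j=1}^kw_j\mu_j\in A
\qquad\text{for }k=1,\dots,d.
\]
We set
\[
s(A):=\frac1{\log a_d}\sup\Big\{\sum_{k=1}^dw_kh^k(\mu_k):
(\mu_1,\dots,\mu_d)\text{ is $A$-admissible}\Big\}.
\]
\end{defn}

\begin{theorem}\label{main}
For every non-empty closed convex set $A\subseteq\M(\Lambda,f)$,
\[
\Dim X(A)=\Dim Y(A)=s(A).
\]
\end{theorem}

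\begin{corollary}\label{flat}
For every such $A$ we have $\Dim X(A)=\Dim Y(A)\ge R(A)$. Equality holds if
$A$ is the intersection of $\M(\Lambda,f)$ with an affine space of signed
measures.
\end{corollary}

\begin{proof}
By convexity every tuple in $A^d$ is admissible, so $s(A)\ge R(A)$. For any
tuple we have $\mu_1=\bar\mu_1$ and
\begin{equation}\label{affine}
\mu_k=\frac{\lambda_k\bar\mu_k-\lambda_{k-1}\bar\mu_{k-1}}
{\lambda_k-\lambda_{k-1}}\qquad(k\ge2).
\end{equation}
This is an affine combination. So under the extra hypothesis every admissible
tuple lies in $A^d$, and $s(A)=R(A)$.
\end{proof}

Theorem \ref{level} is the case
$A=\{\mu\in\M(\Lambda,f):\int\varphi\,d\mu=\alpha\}$ of Corollary \ref{flat},
since then $Y(A)=E_\varphi(\alpha)$ by weak $*$ compactness.

Most of the work in \cite{Re}, which contains the only earlier proof of
Theorem \ref{level} that we know, goes into the lower bound. We keep Reeve's
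plan: along a sparse sequence of scales $n$ the digits between $\lambda_{k-1}n$
and $\lambda_kn$ imitate $\mu_k$, and at other times they imitate a dense
sequence in $A$. To carry it out, Reeve approximates each measure by fully
supported block Bernoulli measures, applies the theorems of Birkhoff,
Shannon--McMillan--Breiman and Egorov, chooses the scales recursively from the
resulting rates of convergence, and keeps points away from the boundaries of
approximate squares.

We need none of these steps. We sample directly from the given measures,
ergodic or not, and start afresh with an independent sample every
$O(\sqrt n)$ digits. Both the Birkhoff sums and the information function then
have variance $O(n^{3/2})$, whatever the measures are. So Chebyshev's
inequality suffices, and the scales can be fixed in advance as $n=q!$.
Boundaries play no role, because we count approximate cubes and never estimate
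the measure of a ball. For the upper bound we start from Reeve's countable
cover and apply Misiurewicz's argument for the variational principle \cite{Mi}
to all $d$ ranges of digits at once. This produces an admissible tuple in a
single passage to the limit.

The ingredients have other precedents. Concatenation of blocks is a standard
device in multifractal analysis \cite{FFW}, \cite{BF}. Das and Simmons
\cite{DS} apply the law of large numbers to independent, non-identically
distributed digits on sponges, and Barral and Brunet \cite{BB} use blocks that
are short compared with their position. Jordan and Rams \cite{JR} use digit
frequencies on consecutive ranges to study the packing spectrum of local
dimensions. The analogue of Theorem \ref{main} for packing entropy, where there
is only one time scale, is due to Zhou, Chen and Cheng \cite{ZCC}; see also
Hou, Tian and Zhang \cite{HTZ}.

Section 2 reduces Theorem \ref{main} to a counting problem on the full shift.
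Sections 3 and 4 contain the two bounds. The counterexample is in Section 5,
and Section 6 treats divergent Birkhoff averages.

\section{Symbolic Dynamics}

Let $\Sigma:=\D^{\{0,1,2,\dots\}}$, with left shift $\sigma$, and write
$\omega_i=(\omega_{i,1},\dots,\omega_{i,d})$ for the $i$th digit of $\omega$.
The map
\[
\Pi:\Sigma\to\Lambda,\qquad
\Pi(\omega):=\Big(\sum_{i\ge0}\omega_{i,j}\,a_j^{-i-1}\Big)_{j=1}^d,
\]
is a continuous surjection with $f\circ\Pi=\Pi\circ\sigma$. We write
$\M(\Sigma)$ for the Borel probability measures on $\Sigma$,
$\M(\Sigma,\sigma)$ for the invariant ones, and $\Pi_*m:=m\circ\Pi^{-1}$.
Intervals of positions consist of non-negative integers, and $|I|$ is the
cardinality of $I$. For $m\in\M(\Sigma)$ put
\[
A_I(m):=\frac1{|I|}\sum_{i\in I}m\circ\sigma^{-i},\qquad
A_n(m):=A_{[0,n)}(m).
\]
Let $\V(\omega)\subseteq\M(\Sigma,\sigma)$ be the set of accumulation points of
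$(A_n(\delta_\omega))_n$, and for $A\subseteq\M(\Sigma,\sigma)$ let
\[
\Gamma(A):=\{\omega:\V(\omega)=A\},\qquad
\Omega(A):=\{\omega:\V(\omega)\subseteq A\}.
\]

For a finite partition $\PP$ we write $\PP(\omega)$ for the atom containing
$\omega$, and $H_m(\PP):=-\sum_{P\in\PP}m(P)\log m(P)$. Let $\PP_k^I$ be the
partition of $\Sigma$ according to the values of $\omega_{i,j}$ for $i\in I$
and $j\ge k$. It has at most $(\#\D)^{|I|}$ atoms, each open and closed. For
$\mu\in\M(\Sigma,\sigma)$ put
\begin{equation}\label{entropy}
h^k(\mu):=\lim_{\ell\to\infty}\frac1\ell H_\mu\big(\PP_k^{[0,\ell)}\big)
=\inf_{\ell\ge1}\frac1\ell H_\mu\big(\PP_k^{[0,\ell)}\big),
\end{equation}
the second equality being a consequence of subadditivity. Definition
\ref{admissible} now makes sense on $\Sigma$, and the symbolic form of
Theorem \ref{main} reads as follows.

\begin{theorem}\label{symbolic}
For every non-empty closed convex set $A\subseteq\M(\Sigma,\sigma)$,
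\[
\Dim\Pi(\Gamma(A))=\Dim\Pi(\Omega(A))=s(A).
\]
\end{theorem}

The passage back to the torus uses the following standard facts.

\begin{lemma}\label{coding}
The map $\Pi_*$ sends $\M(\Sigma,\sigma)$ onto $\M(\Lambda,f)$ and preserves
each $h^k$. Moreover $\V(\Pi\omega)=\Pi_*\V(\omega)$ for all $\omega\in\Sigma$.
\end{lemma}

\begin{proof}
The last claim follows from the continuity of $\Pi_*$ and compactness. Any
$\nu\in\M(\Lambda,f)$ has a lift $m\in\M(\Sigma)$, for instance its image under
the Borel map taking a point to its lexicographically first coding. Every
accumulation point of $(A_n(m))_n$ is then an invariant lift of $\nu$.

Deleting the first $k-1$ coordinates of each digit gives the full shift that
codes the sponge $\pi_k(\Lambda)$. So it suffices to prove that $h^1$ is
preserved. On $\Sigma$ we have $h^1(\mu)=h_\mu(\sigma)$, since the partition by
the first digit is a generator \cite[Theorem 4.18]{Wa}. For
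$J\subseteq\{1,\dots,d\}$ let $\Sigma_J$ consist of those $\omega$ for which
$(\omega_{i,j})_i$ is eventually equal to $a_j-1$ exactly when $j\in J$. These
Borel sets partition $\Sigma$ and satisfy $\sigma^{-1}\Sigma_J=\Sigma_J$, and
$\Pi$ is injective on each of them. Hence every $\mu\in\M(\Sigma,\sigma)$ is a
finite convex combination of invariant measures for which $\Pi$ is a
measure-theoretic isomorphism. As entropy is an affine function of the measure
\cite[Theorem 8.1]{Wa}, we get $h_{\Pi_*\mu}(f)=h_\mu(\sigma)$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{symbolic} implies Theorem \ref{main}]
Let $\tilde A:=\{\mu\in\M(\Sigma,\sigma):\Pi_*\mu\in A\}$. This set is closed
and convex, and a tuple is $\tilde A$-admissible exactly when its image is
$A$-admissible. Lemma \ref{coding} gives $\Pi_*\tilde A=A$, $s(\tilde A)=s(A)$
and
\[
\Pi(\Gamma(\tilde A))\subseteq X(A)\subseteq Y(A)=\Pi(\Omega(\tilde A)).
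\qedhere
\]
\end{proof}

We need one fact about packing dimension
\cite[Section 5.9 and Theorem 5.11]{Mat}. Here $\BDim$ is upper box dimension.

\begin{prop}\label{boxpacking}
The packing dimension of a subset of $\R^d$, or of $\T^d$, is the infimum of
$\sup_r\BDim G_r$ over its countable covers $(G_r)$ by bounded sets.
\end{prop}

Divide $[0,n)$ into the \emph{windows}
\[
I_k(n):=\{i:\lambda_{k-1}n\le i<\lambda_kn\},\qquad k=1,\dots,d,
\]
so that $|I_k(n)|$ differs from $w_kn$ by at most one. The \emph{approximate
cubes} of level $n$, as in \cite{McM} and \cite{KP}, are the atoms of
\[
\Q_n:=\bigvee_{k=1}^d\PP_k^{I_k(n)}.
\]
For non-empty $F\subseteq\Sigma$ let $N_n(F)$ be the number of these atoms that
meet $F$, and put $b(F):=\limsup_{n\to\infty}\frac1n\log N_n(F)$.

\begin{lemma}\label{count}
For non-empty $E\subseteq\Sigma$,
\[
\Dim\Pi(E)=\frac1{\log a_d}\inf\sup_rb(F_r),
\]
where the infimum runs over the countable covers $(F_r)$ of $E$ by non-empty
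sets.
\end{lemma}

\begin{proof}
Two sequences lie in the same atom of $\Q_n$ exactly when, for each $j$, their
$j$th coordinates agree in the first $\lceil\lambda_jn\rceil$ positions. So
$\Pi$ maps distinct atoms into distinct closed cells of the grid with side
lengths
\[
a_j^{-\lceil\lambda_jn\rceil}\in[a_d^{-n}/a_1,\ a_d^{-n}].
\]
In the maximum metric each cell lies in a ball of radius $a_d^{-n}$, and each
such ball meets at most $(2a_1+2)^d$ cells. Therefore
$\BDim\Pi(F)=b(F)/\log a_d$. Covers of $E$ push forward to covers of $\Pi(E)$,
and covers of $\Pi(E)$ pull back to covers of $E$, so Proposition
\ref{boxpacking} gives the result.
\end{proof}

Throughout the next two sections $A\subseteq\M(\Sigma,\sigma)$ is non-empty,
closed and convex.

\section{Proof of the Lower Bound}

Fix an $A$-admissible tuple $(\mu_1,\dots,\mu_d)$ and put
$h:=\sum_kw_kh^k(\mu_k)$. We shall build a probability measure $\W$, carried by
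$\Gamma(A)$, such that every set $F$ of positive outer measure has $b(F)\ge h$.

First we assign an invariant measure $\nu_i$ to each position $i$. Take a
sequence $m_2,m_4,m_6,\dots$ in $A$ that accumulates at every point of $A$. Put
$\mu_k^q:=\mu_k$ for odd $q$ and $\mu_k^q:=m_q$ for even $q$, so that each
tuple $(\mu_1^q,\dots,\mu_d^q)$ is admissible. Let $\nu_0:=\mu_1$, and for
$q\ge2$ let
\[
\nu_i:=\mu_k^q\qquad\text{if }i\in I_k(q!)\text{ and }i\ge(q-1)!.
\]
Then $\nu_i=\nu_{i-1}$ unless $i$ is one of the \emph{switching times}
$\lceil\lambda_kq!\rceil$, where $q\ge1$ and $1\le k\le d$.

\begin{lemma}\label{schedule}
The set of accumulation points of $\bar\nu_n:=\frac1n\sum_{i<n}\nu_i$ is $A$.
\end{lemma}

\begin{proof}
At the switching time $t=\lceil\lambda_kq!\rceil$ we have, in total variation,
\[
\sum_{i<t}\nu_i=q!\sum_{j\le k}w_j\mu_j^q+O\big((q-1)!\big).
\]
So $\bar\nu_t$ is within $O(1/q)$ of $\lambda_k^{-1}\sum_{j\le k}w_j\mu_j^q$,
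which belongs to $A$. For even $q$ this measure is $m_q$, so every point of $A$
is an accumulation point.

If $t\le n\le t'$ for consecutive switching times $t,t'$, then
$\bar\nu_n=\frac tn\bar\nu_t+(1-\frac tn)\nu_t$ lies on the segment from
$\bar\nu_t$ to $\bar\nu_{t'}$. Since $A$ is convex, the distance from
$\bar\nu_n$ to $A$ tends to zero. Since $A$ is closed, there are no other
accumulation points.
\end{proof}

Now divide the positions into consecutive \emph{blocks}, starting a new block
at each perfect square and at each switching time. There are $O(\sqrt n)$
blocks meeting $[0,n)$, and each has length at most $3\sqrt n$. On a block $B$
the measures $\nu_i$ have a common value $\nu_B$. Let $\W$ be the product
measure on $\Sigma$ under which the words $\omega|_B$ are independent, and
$\omega|_B$ has the same distribution as it has under $\nu_B$. Expectations
$\EE$ and norms $\|\cdot\|_2$ refer to $\W$.

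\begin{lemma}\label{chebyshev}
Fix $C,\epsilon>0$. Suppose $Z=\sum_BZ_B$, where $B$ runs over the blocks
meeting $[0,n)$, each $Z_B$ depends only on $\omega|_B$, and
$\|Z_B\|_2\le C|B|$. Then, uniformly over such $Z$,
\[
\W\big(|Z-\EE Z|>\epsilon n\big)=O(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
By independence the variance of $Z$ is at most $C^2\sum_B|B|^2=O(n^{3/2})$.
Apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{generic}
For $\W$-almost every $\omega$ we have $\V(\omega)=A$.
\end{lemma}

\begin{proof}
Let $\psi$ be the indicator function of a cylinder prescribing
$\omega_0,\dots,\omega_{\ell-1}$, and put
\[
\Delta_n(\omega):=\frac1n\sum_{i<n}
\Big(\psi(\sigma^i\omega)-\int\psi\,d\nu_i\Big).
\]
For all but $O(\sqrt n)$ of the positions $i<n$, the interval $[i,i+\ell)$ lies
in a single block $B$. For such $i$ the function $\psi\circ\sigma^i$ depends
only on $\omega|_B$, and it has expectation $\int\psi\,d\nu_i$ because $\nu_B$
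is invariant. Lemma \ref{chebyshev}, applied to the sum over these $i$, gives
$\W(|\Delta_n|>2\epsilon)=O(n^{-1/2})$ for each $\epsilon>0$.

This bound is summable along the cubes, so by the Borel--Cantelli lemma
$\Delta_{r^3}\to0$ almost surely. Since $|\Delta_n-\Delta_{r^3}|=O(1/r)$ for
$r^3\le n<(r+1)^3$, also $\Delta_n\to0$ almost surely. There are countably many
cylinders, and their indicators span a dense subspace of $C(\Sigma)$. Hence,
almost surely, $A_n(\delta_\omega)$ and $\bar\nu_n$ have the same accumulation
points. Now use Lemma \ref{schedule}.
\end{proof}

\begin{lemma}\label{large}
If $F\subseteq\Sigma$ has outer measure $\W^*(F)>0$, then $b(F)\ge h$.
\end{lemma}

\begin{proof}
Let $n=q!$ with $q$ odd. Each window $I_k(n)$ is a union of blocks, and so is
$[0,(q-1)!)$. For a block $B\subseteq I_k(n)$ put
$Z_B(\omega):=-\log\W(\PP_k^B(\omega))\ge0$. By independence,
\[
Z(\omega):=\sum_{B\subseteq[0,n)}Z_B(\omega)=-\log\W(\Q_n(\omega)).
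\]
As $\PP_k^B$ has at most $(\#\D)^{|B|}$ atoms, we have
$\W(Z_B>|B|\log\#\D+u)\le e^{-u}$ for all $u\ge0$. Therefore
$\|Z_B\|_2\le|B|\log\#\D+\sqrt2$, and Lemma \ref{chebyshev} applies to $Z$.

If $B\subseteq I_k(n)$ is disjoint from $[0,(q-1)!)$, then $\nu_B=\mu_k$. By
invariance and \eqref{entropy},
\[
\EE Z_B=H_{\mu_k}(\PP_k^B)\ge|B|\,h^k(\mu_k).
\]
Summing over blocks gives $\EE Z\ge n(h-O(1/q))$. So, for any $\epsilon>0$, the
atoms of $\Q_n$ with measure greater than $e^{-n(h-2\epsilon)}$ have total
measure $o(1)$ as $q\to\infty$ through odd values. Consequently
\[
\W^*(F)\le N_n(F)\,e^{-n(h-2\epsilon)}+o(1),
\]
which forces $b(F)\ge h-2\epsilon$.
\end{proof}

By Lemma \ref{generic}, every countable cover of $\Gamma(A)$ has a member of
positive outer measure. Lemmas \ref{large} and \ref{count} now give
$\Dim\Pi(\Gamma(A))\ge h/\log a_d$. The admissible tuple was arbitrary, so
\[
\Dim\Pi(\Gamma(A))\ge s(A).
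\]

\section{Proof of the Upper Bound}

We use a form of Misiurewicz's inequality \cite{Mi}; see also the proof of
\cite[Theorem 8.6]{Wa}.

\begin{lemma}\label{mis}
For $m\in\M(\Sigma)$, a non-empty finite interval $I$, $1\le k\le d$ and
$\ell\ge1$,
\[
H_m(\PP_k^I)\le\frac{|I|}{\ell}\,H_{A_I(m)}\big(\PP_k^{[0,\ell)}\big)
+\ell\log\#\D.
\]
\end{lemma}

\begin{proof}
Fix a residue class modulo $\ell$. The intervals $[i,i+\ell)$, with $i\in I$ in
that class, cover all but at most $\ell$ elements of $I$. Using subadditivity
and averaging over the $\ell$ classes, we get
\[
H_m(\PP_k^I)\le\frac1\ell\sum_{i\in I}
H_{m\circ\sigma^{-i}}\big(\PP_k^{[0,\ell)}\big)+\ell\log\#\D.
\]
The lemma follows because the entropy of a partition is a concave function of
the measure.
\end{proof}

\begin{lemma}\label{extract}
If $c<\log a_d\cdot\Dim\Pi(\Omega(A))$, then some $A$-admissible tuple
satisfies $\sum_kw_kh^k(\mu_k)\ge c$.
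\end{lemma}

\begin{proof}
List the cylinders as $C_1,C_2,\dots$ and metrise $\M(\Sigma)$ by
$\sum_r2^{-r}|m(C_r)-m'(C_r)|$. In this metric the $\frac1q$-neighbourhood
$U_q$ of $A$ is convex. For each $q$ the sets
\[
\{\omega:A_n(\delta_\omega)\in U_q\text{ for all }n\ge M\},\qquad M\in\N,
\]
cover $\Omega(A)$. By Lemma \ref{count} one of them, say $F_q$ with $M=M_q$,
has $b(F_q)>c$. Choose $n_q\ge\max\{q,M_q/\lambda_1\}$ such that the windows
$I_k(n_q)$ are non-empty and $N_{n_q}(F_q)\ge e^{cn_q}$. Pick one point of
$F_q$ from each atom of $\Q_{n_q}$ that meets $F_q$, and let $\tau_q$ be the
uniform probability measure on these points. Then
\begin{equation}\label{tau}
H_{\tau_q}(\Q_{n_q})\ge cn_q,\qquad
A_{\lceil\lambda_kn_q\rceil}(\tau_q)\in U_q\quad(k=1,\dots,d),
\end{equation}
where the second statement uses the convexity of $U_q$.

Put $\mu_{k,q}:=A_{I_k(n_q)}(\tau_q)$, and pass to a subsequence along which
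$\mu_{k,q}$ converges to a measure $\mu_k$ for each $k$. The limits are
invariant, since $\mu_{k,q}\circ\sigma^{-1}-\mu_{k,q}$ has norm at most
$2/|I_k(n_q)|$. Also
\[
A_{\lceil\lambda_kn_q\rceil}(\tau_q)
=\sum_{j\le k}\frac{|I_j(n_q)|}{\lceil\lambda_kn_q\rceil}\,\mu_{j,q}
\longrightarrow\frac1{\lambda_k}\sum_{j\le k}w_j\mu_j.
\]
By \eqref{tau} this limit lies in the closed set $A$, so $(\mu_1,\dots,\mu_d)$
is admissible. Finally, \eqref{tau}, subadditivity and Lemma \ref{mis} give
\[
c\le\frac1{n_q}\sum_{k=1}^dH_{\tau_q}\big(\PP_k^{I_k(n_q)}\big)
\le\sum_{k=1}^d\frac{|I_k(n_q)|}{n_q\,\ell}\,
H_{\mu_{k,q}}\big(\PP_k^{[0,\ell)}\big)+\frac{d\ell\log\#\D}{n_q}.
\]
Let $q\to\infty$, recalling that the atoms of $\PP_k^{[0,\ell)}$ are open and
closed, and then let $\ell\to\infty$.
\end{proof}

Lemma \ref{extract} shows that $\Dim\Pi(\Omega(A))\le s(A)$. As
$\Gamma(A)\subseteq\Omega(A)$, the two bounds together prove Theorem
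\ref{symbolic}, and with it Theorems \ref{main} and \ref{level}.

\section{An Example}

The entries $\mu_2,\dots,\mu_d$ of an admissible tuple may lie outside $A$.
Here is a carpet on which this increases the dimension.

\begin{example}\label{counter}
Let $a_1=4$, $a_2=2$ and $\D=\{(0,0),(1,1),(2,0)\}$. Let $\beta_1$ and
$\beta_2$ be the Bernoulli measures on $\Lambda$ with weights
$(\frac13,\frac13,\frac13)$ and $(\frac14,\frac12,\frac14)$, and let
\[
A:=\big\{(1-t)\beta_1+t\beta_2:0\le t\le\tfrac12\big\}.
\]
Then $A$ is closed and convex, and
\[
\Dim X(A)=\Dim Y(A)=\frac{\log6}{\log4}>R(A).
\]
\end{example}

\begin{proof}
The first coordinate of a digit determines the digit and is never $3$. So $\Pi$
is a homeomorphism, and we identify $\Lambda$ with $\Sigma$. We have
$w_1=w_2=\frac12$, and $(\beta_1,\beta_2)$ is admissible because $\beta_1$ and
$\frac12(\beta_1+\beta_2)$ are the endpoints of $A$. The entropies
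$h^1(\beta_1)=\log3$ and $h^2(\beta_2)=\log2$ are the largest possible, so
$s(A)=\log6/\log4$. By Theorem \ref{main} this is the dimension of both sets.

On the other hand, each $\mu\in A$ gives the event $\omega_0=(1,1)$ a
probability between $\frac13$ and $\frac5{12}$. Taking $\ell=1$ in
\eqref{entropy}, we find
\begin{equation}\label{gap}
h^2(\mu)\le-\tfrac5{12}\log\tfrac5{12}-\tfrac7{12}\log\tfrac7{12}<\log2.
\end{equation}
Hence $R(A)<(\log3+\log2)/\log4$.
\end{proof}

The points responsible are easy to describe. Draw the digits independently,
with the weights of $\beta_2$ on the intervals $[q!/2,q!)$, $q\ge3$, and with
those of $\beta_1$ elsewhere. The empirical measures travel back and forth
along $A$, and never get more than about halfway to $\beta_2$. Yet every
approximate square of level $n=q!$ has probability $6^{-n/2+o(n)}$.

The step of \cite{Re} that fails for this $A$ is in the proof of Lemma 4.3
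there. The empirical measures at times $\lceil\lambda_{k-1}n\rceil$ and
$\lceil\lambda_kn\rceil$ are close to $A$, and the empirical measure of the
window between them is taken to be close to $A$ too. But it is obtained from
the other two as in \eqref{affine}, with one negative coefficient, so convexity
is not enough. This objection does not affect the results of \cite{Re} on level
sets, which are covered by Corollary \ref{flat}.

\section{Generalisations and Open Questions}

Theorem \ref{main} also applies to averages that diverge. For
$K\subseteq A(\varphi)$, let $E_\varphi(K)$ consist of those $x\in\Lambda$ for
which the set of accumulation points of $\frac1n\sum_{i<n}\varphi(f^ix)$
equals $K$.

\begin{theorem}\label{divergent}
If $\varphi:\Lambda\to\R^N$ is continuous and $K\subseteq A(\varphi)$ is
non-empty, closed and convex, then
\[
\Dim E_\varphi(K)=\frac1{\log a_d}\sup\sum_{k=1}^dw_kH^k(f,\varphi,\alpha_k).
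\]
The supremum runs over all $\alpha_1,\dots,\alpha_d\in A(\varphi)$ such that
$\lambda_k^{-1}\sum_{j\le k}w_j\alpha_j\in K$ for each $k$.
\end{theorem}

\begin{proof}
With $A:=\{\mu\in\M(\Lambda,f):\int\varphi\,d\mu\in K\}$ we have
$X(A)\subseteq E_\varphi(K)\subseteq Y(A)$, so the dimension is $s(A)$. A tuple
is $A$-admissible exactly when the vectors $\alpha_k=\int\varphi\,d\mu_k$
satisfy the stated condition.
\end{proof}

This corrects \cite[Theorem 8]{Re}, whose formula amounts to requiring each
$\alpha_k$ to lie in $K$. To see that the correction is needed, take the carpet
and the set $A$ of Example \ref{counter}, let $\varphi$ be the indicator of
$\{\omega_0=(1,1)\}$, and let $K=[\frac13,\frac5{12}]$. Then $E_\varphi(K)$
contains $X(A)$, which has packing dimension $\log6/\log4$. By \eqref{gap} the
formula of \cite{Re} gives a smaller number.

Convexity was used in Lemma \ref{schedule}, to pass between switching times,
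and in \eqref{tau}, to average over points. We leave open the value of
$\Dim X(A)$ when $A$ is closed and connected but not convex.

\begin{thebibliography}{McM}

\bibitem[BB]{BB}
J. Barral and G. Brunet, \textit{Variational principles for Hausdorff and
packing dimensions of fractal percolation on self-affine sponges}.
arXiv:2505.11721.

\bibitem[BF]{BF}
J. Barral and D.-J. Feng, \textit{Weighted thermodynamic formalism and
applications}. arXiv:0909.4247.

\bibitem[BM]{BM}
J. Barral and M. Mensi, \textit{Multifractal analysis of Birkhoff averages on
`self-affine' symbolic spaces}. Nonlinearity 21 (2008), 2409--2425.

\bibitem[Be]{Be}
T. Bedford, \textit{Crinkly curves, Markov partitions and box dimension in
self-similar sets}. Ph.D. thesis, University of Warwick (1984).

\bibitem[DS]{DS}
T. Das and D. Simmons, \textit{The Hausdorff and dynamical dimensions of
self-affine sponges: a dimension gap result}. Invent. Math. 210 (2017),
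85--134.

\bibitem[FFW]{FFW}
A.-H. Fan, D.-J. Feng and J. Wu, \textit{Recurrence, dimension and entropy}.
J. London Math. Soc. (2) 64 (2001), 229--244.

\bibitem[FLW]{FLW}
D.-J. Feng, K.-S. Lau and J. Wu, \textit{Ergodic limits on the conformal
repellers}. Adv. Math. 169 (2002), 58--91.

\bibitem[HTZ]{HTZ}
X. Hou, X. Tian and Y. Zhang, \textit{Topological structures on saturated sets,
optimal orbits and equilibrium states}. arXiv:2012.09482.

\bibitem[JR]{JR}
T. Jordan and M. Rams, \textit{Packing spectra for Bernoulli measures supported
on Bedford--McMullen carpets}. arXiv:1407.6597.

\bibitem[KP]{KP}
R. Kenyon and Y. Peres, \textit{Measures of full dimension on affine-invariant
sets}. Ergodic Theory Dynam. Systems 16 (1996), 307--323.

\bibitem[Mat]{Mat}
P. Mattila, \textit{Geometry of Sets and Measures in Euclidean Spaces}.
Cambridge Studies in Advanced Mathematics 44, Cambridge University Press
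(1995).

\bibitem[McM]{McM}
C. McMullen, \textit{The Hausdorff dimension of general Sierpi\'nski carpets}.
Nagoya Math. J. 96 (1984), 1--9.

\bibitem[Mi]{Mi}
M. Misiurewicz, \textit{A short proof of the variational principle for a
$\mathbb{Z}_+^N$ action on a compact space}. Ast\'erisque 40 (1976), 147--157.

\bibitem[Ni]{Ni}
O. Nielsen, \textit{The Hausdorff and packing dimensions of some sets related
to Sierpi\'nski carpets}. Canad. J. Math. 51 (1999), 1073--1088.

\bibitem[Re]{Re}
H. W. J. Reeve, \textit{The packing spectrum for Birkhoff averages on a
self-affine repeller}. Ergodic Theory Dynam. Systems 32 (2012);
arXiv:1006.4086.

\bibitem[Wa]{Wa}
P. Walters, \textit{An Introduction to Ergodic Theory}. Graduate Texts in
Mathematics 79, Springer (1982).

\bibitem[ZCC]{ZCC}
X. Zhou, E. Chen and W.-C. Cheng, \textit{Packing entropy and divergence
points}. Dyn. Syst. 27 (2012), 387--402.

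\end{thebibliography}

\end{document}
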